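\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\usepackage[utf8]{inputenc}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{Thm}{Theorem}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}

\newcommand{\p}{\partial}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ddt}{\frac{\mathrm{d}}{\mathrm{d}t}}
\newcommand{\brho}{\bar\rho}
\newcommand{\balpha}{\bar\alpha}
\newcommand{\bu}{\bar u}
\newcommand{\bSigma}{\bar\Sigma}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\rp}{\mathrm p}
\newcommand{\one}{\mathbf 1}

\title[A short derivation of a macroscopic model for bubbly flows]{Compressible bubbly flows:\\ a short derivation of the macroscopic model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hillairet, Mathis and Seguin obtained an averaged 1D model for compressible bubbly flows as the limit of a viscous fluid containing many small bubbles. We give a short, self-contained proof of their theorem. In Lagrangian coordinates, the microscopic and the averaged models are two instances of one system, in which the dilation of each phase is an explicit function of the time integral of the stress. A single passage to the limit, based on the Arzel\`a--Ascoli theorem, gives both the existence of microscopic solutions and their convergence. The original result was local in time and held along a subsequence. Here the time interval is arbitrary and the whole sequence converges.
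\end{abstract}

\maketitle

\noindent\textbf{2020 MSC.} 76T10, 35Q30, 76M50.

\tableofcontents

\section{Introduction}

Conservation principles do not determine the stress of a two-phase mixture, nor the rate at which its phases exchange volume. These terms can be found by starting from separated phases and letting the scale of separation tend to zero. In one dimension, this was done by Serre \cite{Serre} for oscillating densities and by Amosov and Zlotnik \cite{AZ} for viscous media with oscillating properties; see also \cite{Z}. One-velocity models of Baer--Nunziato type were obtained in this way in \cite{BH,BBL}, and recently in three dimensions in \cite{BZ}. In these works every phase is a continuum. Hillairet, Mathis and Seguin \cite{HMS1,HMS2} considered instead a fluid containing bubbles that have finitely many degrees of freedom and carry a surface tension. The purpose of this paper is to give a simpler proof of their derivation of an averaged model.

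\medskip

Let $\Omega=(-1,1)$. The index $i\in\{f,g\}$ denotes the fluid or the gas. We fix viscosities $\mu_i>0$, a surface tension $\bar\gamma_s>0$, and pressure laws $\rp_i(\rho)=a_i\rho^{\gamma_i}$ with $a_i>0$, $\gamma_f>1$ and $\gamma_g=1$. The \emph{macroscopic model} governs volume fractions $\balpha_i$, densities $\brho_i$, a gas covolume $\bar f_g$, and a velocity $\bu$ vanishing on $\p\Omega$:
\begin{equation}\label{macro}
\left\{
\begin{aligned}
&\p_t(\balpha_g\bar f_g)+\p_x(\balpha_g\bar f_g\bu)=0,\\
&\p_t(\balpha_i\brho_i)+\p_x(\balpha_i\brho_i\bu)=0,\qquad i=f,g,\\
&\p_t\balpha_f+\bu\,\p_x\balpha_f=\overline{RT},\\
&\p_t(\brho\bu)+\p_x(\brho\bu^2)=\p_x\bSigma .
\end{aligned}
\right.
\end{equation}
Here $\balpha_f+\balpha_g=1$ and $\brho=\balpha_f\brho_f+\balpha_g\brho_g$. With $\bar\pi_f=\rp_f(\brho_f)$ and $\bar\pi_g=\rp_g(\brho_g)+\bar\gamma_s\bar f_g$, the closure laws are
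\begin{align}
\bSigma&=\frac{\mu_f\mu_g}{\balpha_f\mu_g+\balpha_g\mu_f}\Big[\p_x\bu-\frac{\balpha_f}{\mu_f}\bar\pi_f-\frac{\balpha_g}{\mu_g}\bar\pi_g\Big],\label{bSigma}\\
\overline{RT}&=\frac{\balpha_f\balpha_g}{\balpha_f\mu_g+\balpha_g\mu_f}\big[(\mu_g-\mu_f)\p_x\bu+\bar\pi_f-\bar\pi_g\big].\label{RT}
\end{align}

In the \emph{microscopic model}, there are $N$ bubbles $B_k=(x_k^-,x_k^+)$, where $x_k^\pm=c_k\pm R_k$, with constant masses $m_k>0$. Their closures are disjoint and contained in $\Omega$. The fluid fills the remaining open set $\cF$, made of intervals $\cF_0,\dots,\cF_N$, where
\begin{equation}\label{fluid}
\p_t\rho_f+\p_x(\rho_fu_f)=0,\qquad
\p_t(\rho_fu_f)+\p_x(\rho_fu_f^2)=\p_x\Sigma_f,\qquad
\Sigma_f=\mu_f\p_xu_f-\rp_f(\rho_f).
\end{equation}
The boundary conditions are
\begin{equation}\label{kinematic}
u_f(t,\pm1)=0,\qquad u_f(t,x_k^\pm)=\dot c_k\pm\dot R_k,
\end{equation}
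and the bubbles obey
\begin{equation}\label{bubble}
m_k\ddot c_k=\Sigma_f(x_k^+)-\Sigma_f(x_k^-),\qquad
\frac{m_k}{3}\ddot R_k=\Sigma_f(x_k^+)+\Sigma_f(x_k^-)-2\Sigma_k,\qquad
\Sigma_k=\mu_g\frac{\dot R_k}{R_k}-\frac{\kappa_k}{R_k}.
\end{equation}
The constant $\kappa_k>0$ accounts for the gas pressure and for a surface tension $\bar\gamma_s/N$:
\begin{equation}\label{kappa}
\frac{\kappa_k}{R_k}=\rp_g(\rho_k)+\bar\gamma_sf_k,\qquad \rho_k=\frac{m_k}{2R_k},\qquad f_k=\frac1{2NR_k}.
\end{equation}
We write $u$ for the continuous extension of $u_f$ that is affine in each bubble. The initial data are bubbles $B_k^0$, with centers $c_k^0$ and radii $R_k^0$, and functions $\rho_f^0\in H^1(\Omega)$ and $u^0\in H^1_0(\Omega)$. We require
\begin{equation}\label{init}
B_k(0)=B_k^0,\qquad (\rho_f,u_f)(0)=(\rho_f^0,u^0)\ \text{ on }\cF^0,\qquad (\dot c_k\pm\dot R_k)(0)=u^0(c_k^0\pm R_k^0).
\end{equation}

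\medskip

The main result of \cite{HMS2} has two parts. When the bubbles and the gaps between them have size $1/N$, the microscopic solutions exist on a short time interval independent of $N$ \cite[Theorem~1]{HMS2}. For suitably prepared data, a subsequence then converges to a solution of \eqref{macro}--\eqref{RT} \cite[Theorem~20]{HMS2}. We prove both parts, in Theorems~\ref{thm_existence} and~\ref{thm_main}, on every time interval and without extracting a subsequence.

The original proof starts from the local Cauchy theory of \cite{HMS1} and propagates five families of bounds by a continuation argument. It then extends the densities and the covolume through auxiliary transport equations, and identifies the limit by renormalization and compensated compactness. We use none of these steps, and no result of \cite{HMS1,HMS2}. They are replaced by three observations.
\begin{itemize}
\item Equations \eqref{bubble} say that the momentum equation also holds inside the bubbles, for a continuous stress whose mean over $B_k$ is $\Sigma_k$. In Lagrangian coordinates, the geometry thus enters only through a fixed averaging projection.
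\item The dilation of each phase is an explicit function of the time integral of the stress, and this integral converges uniformly. We therefore never multiply two weakly convergent sequences.
\item If the fluid is also cut into small cells that deform affinely, as the bubbles do, the system keeps its form and becomes an ODE. Estimates are needed only for this ODE, and the same passage to the limit gives existence and homogenization.
\end{itemize}

Several of the tools are classical. The representation of the dilation through the time integral of the stress goes back to Kazhikhov and Shelukhin \cite{KS}. Its use for homogenization in Lagrangian coordinates follows Amosov and Zlotnik \cite{AZ}, whose work is the closest in method. Testing with the acceleration is standard \cite{Hoff} and is also done in \cite{HMS2}. An ODE for moving cells is used for two continuous phases in \cite{BBL}. Building the shape of the inclusions into the velocity space is customary in fluid--solid interaction; see \cite{BGV,LH} for three-dimensional models with bubbles. Our contribution is the formulation \eqref{L} below, which contains the bubble model, its discretization and its averaged limit, together with estimates that do not depend on the cells.

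\medskip

As in \cite{HMS2}, the macroscopic initial data are $\bu^0\in H^1_0(\Omega)$ and functions $\balpha_i^0,\brho_i^0,\bar f_g^0\in H^1(\Omega)$, positive on $\bar\Omega$, such that
\begin{equation}\label{macrodata}
\balpha_f^0+\balpha_g^0=1,\qquad \int_\Omega\balpha_g^0\bar f_g^0\dd x=1.
\end{equation}

Section~\ref{sec_cauchy} contains all the estimates and solves the microscopic system. Section~\ref{sec_unknowns} constructs the macroscopic unknowns, and Section~\ref{sec_derivation} derives their equations. Section~\ref{sec_kinetic}, which is not needed for the main result, recovers the kinetic description given in \cite{HMS2}.

\section{Global Cauchy theory for the microscopic system}\label{sec_cauchy}

Fix any $T>0$ and let $Q=(0,T)\times\Omega$. A solution of \eqref{fluid}--\eqref{bubble} on $[0,T]$ is called \emph{classical} if:
\begin{itemize}
\item $c_k,R_k\in H^2(0,T)$, $R_k>0$, and the closed bubbles remain disjoint and inside $\Omega$;
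\item $\rho_f$ is bounded away from zero, and $\rho_f(t),u_f(t)$ are bounded in $H^1(\cF(t))$;
\item $\p_t\rho_f$, $\p_tu_f$ and $\p_x^2u_f$ are square integrable on the space-time fluid domain.
\end{itemize}
This class contains the solutions considered in \cite{HMS2}.

\begin{Thm}\label{thm_existence}
Assume that $\rho_f^0$, $m_k/R_k^0$ and $\kappa_k/R_k^0$ take values in $[1/M,M]$, and that $\rho_f^0$ and $u^0$ have $H^1$ norm at most $M$. Then \eqref{fluid}--\eqref{bubble}, \eqref{init} has a unique classical solution on $[0,T]$. It satisfies
\[
\frac1C\le\rho_f,\ \frac{R_k}{R_k^0},\ \frac{|\cF_k|}{|\cF_k^0|}\le C,\qquad
\|u(t)\|_{H^1(\Omega)}+\|\rho_f(t)\|_{H^1(\cF(t))}\le C,
\]
where $C$ depends only on $M$, $T$, the viscosities and the pressure laws.
\end{Thm}

The hypothesis holds, with $M$ independent of $N$, in the scaling $m_k,\kappa_k,R_k^0\sim1/N$ of \cite[Theorem~1]{HMS2}. No bound on the gaps $|\cF_k^0|$ is required.

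\subsection{Lagrangian formulation}

The space variable is now $y\in\Omega$. A dot denotes $\p_t$ and a prime denotes $\p_y$. Integrals without limits are over $\Omega$, and $\|\cdot\|_p$ is the norm of $L^p(\Omega)$. We work in
\[
\cH=H^1(Q)\cap L^\infty(0,T;H^1(\Omega)).
\]
Elements of a bounded subset of $\cH$ are uniformly bounded and uniformly $\frac12$-H\"older in $y$. They are uniformly $\frac14$-H\"older in $t$, because $\|w\|_\infty^2\le C\|w\|_2\|w\|_{H^1}$. Hence $\cH$ is an algebra, and by the Arzel\`a--Ascoli theorem it embeds compactly in $C(\bar Q)$.

Consider a finite, possibly empty, family of disjoint open subintervals of $\Omega$, called \emph{cells}. Let $\Pi$ replace a function by its mean on each cell and leave it unchanged elsewhere. It is an orthogonal projection in $L^2(\Omega)$ and a contraction in $L^\infty(\Omega)$. A \emph{medium} $\cM=(\Pi,r,\theta_i,q_i)$, with constant $\Lambda$, consists of such a projection and of measurable functions on $\Omega$ satisfying
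\[
1/\Lambda\le r,q_f,q_g\le\Lambda,\qquad \theta_i\ge0,\qquad\theta_f+\theta_g=1.
\]
We require $\theta_i$ and $q_i$ to be constant on each cell, and uniformly continuous on each of the remaining intervals. The functions $r$, $\theta_i$, $q_i$ stand for the initial density, volume fractions and pressures. To a medium we attach the system
\begin{subequations}\label{L}
\begin{align}
r\dot v&=\tau',\label{L1}\\
\mu_i\dot J_i/J_i&=\Pi\tau+q_iJ_i^{-\gamma_i},\qquad i=f,g,\label{L2}\\
v'&=\theta_f\dot J_f+\theta_g\dot J_g,\label{L3}
\end{align}
\end{subequations}
with the conditions
\[
v(t,\pm1)=0,\qquad J_i(0,y)=1,\qquad v(0,y)=v^0(y):=\int_{-1}^y\Pi\big((u^0)'\big).
\]
Thus $v^0$ equals $u^0$ outside the cells and is affine on each of them. A \emph{solution} is a pair $(v,\tau)\in\cH\times L^2(0,T;H^1(\Omega))$ satisfying these equations, where $J_i>0$ is defined by the ODE \eqref{L2}.

This ODE is linear in $J_i^{\gamma_i}$. Set $S=\int_0^t\tau\dd s\in\cH$, $P=\Pi S$ and $b_i=\gamma_i/\mu_i$. Then
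\begin{equation}\label{formula}
J_i=\Phi_i(P,q_i):=\Big(e^{b_iP(t)}+b_iq_i\int_0^te^{b_i(P(t)-P(s))}\dd s\Big)^{1/\gamma_i}.
\end{equation}
In particular $J_i$ is constant on each cell, and a bound on $|S|$ gives a bound on $J_i$ and $1/J_i$. Since $\cH$ is stable under products, smooth functions and integration in time, we also have, with a corresponding bound on the norm,
\begin{equation}\label{reg}
\Phi_i(S,q)\in\cH\qquad\text{for every positive }q\in H^1(\Omega).
\end{equation}

Define the flow $X=y+\int_0^tv\dd s$ and its dilation $J=X'$. Integrating \eqref{L1} and \eqref{L3} in time gives
\begin{equation}\label{integrated}
S'=r(v-v^0),\qquad J=X'=\theta_fJ_f+\theta_gJ_g,\qquad\text{and so}\quad\int J=2.
\end{equation}
The map $(t,y)\mapsto(t,X(t,y))$ is a bi-Lipschitz homeomorphism of $\bar Q$, so it preserves $\cH$ and $L^2(0,T;H^1(\Omega))$. We write $G\circ X$ for $G(t,X(t,y))$. If $u\circ X=v$ and $G$ is bounded and of class $H^1$, the chain rule and $\dot J=v'$ give
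\begin{equation}\label{chain}
(\p_xG)\circ X=\frac{(G\circ X)'}{J},\qquad
\big(\p_tG+\p_x(Gu)\big)\circ X=\frac{\p_t(J\,G\circ X)}{J}.
\end{equation}

The \emph{microscopic medium} has the cells $B_k^0$ and the coefficients
\begin{equation}\label{micromedium}
\theta_f=\one_{\cF^0},\qquad q_f=\Pi\,\rp_f(\rho_f^0),\qquad r=\rho_f^0\ \text{ on }\cF^0,\qquad
(r,q_g)=\Big(\frac{m_k}{2R_k^0},\frac{\kappa_k}{R_k^0}\Big)\ \text{ on }B_k^0.
\end{equation}
On $\cF^0$, where $\theta_g=0$, we may take any admissible $q_g$.

\begin{Lem}\label{lem_equiv}
Solutions of \eqref{L} for the microscopic medium correspond to classical solutions of \eqref{fluid}--\eqref{bubble}, \eqref{init} through
\[
B_k(t)=X(t,B_k^0),\qquad u\circ X=v,\qquad \rho_f\circ X=\rho_f^0/J\ \text{ on }\cF^0.
\]
\end{Lem}

\begin{proof}
Take a solution of \eqref{L}. On $\cF^0$ we have $J=J_f$. On $B_k^0$ the flow is affine and $J=J_g=R_k/R_k^0$. Conditions \eqref{kinematic} and \eqref{init} hold by construction, and the mass equation follows from \eqref{chain}. Equation \eqref{L2} gives
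\begin{equation}\label{stress}
\Sigma_f\circ X=\tau\ \text{ on }\cF^0,\qquad \Sigma_k=\Pi\tau\ \text{ on }B_k^0.
\end{equation}
So on $\cF^0$, \eqref{L1} is the momentum equation in \eqref{fluid}. On $B_k^0$, put $y=c_k^0+R_k^0z$ with $|z|<1$. Then $v=\dot c_k+\dot R_kz$, and \eqref{L1} becomes $\p_z\tau=\frac{m_k}2(\ddot c_k+\ddot R_kz)$. Integrating against $1$ and $z$, we get
\begin{equation}\label{moments}
m_k\ddot c_k=\tau|_{z=1}-\tau|_{z=-1},\qquad \frac{m_k}3\ddot R_k=\tau|_{z=1}+\tau|_{z=-1}-2\Pi\tau .
\end{equation}
Since $\tau$ is continuous in $y$, this is \eqref{bubble}.

As for regularity, $v\in\cH$ gives $u\in\cH$ and $c_k,R_k\in H^2(0,T)$. On $\cF^0$ we have $J=\Phi_f(S,\rp_f(\rho_f^0))$, so by \eqref{reg} the density $\rho_f$ is the restriction of a positive element of $\cH$. Finally, $\mu_f\p_xu_f=\Sigma_f+\rp_f(\rho_f)$ and \eqref{stress} show that $\p_x^2u_f$ is square integrable.

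Conversely, the velocity $u$ of a classical solution lies in $\cH\cap L^2(0,T;W^{1,\infty}(\Omega))$. Its flow $X$ is therefore bi-Lipschitz, and it maps $B_k^0$ affinely onto $B_k(t)$. Let $v=u\circ X$ and $J=X'$. The mass equation gives $\rho_f\circ X=\rho_f^0/J$. Define $\tau$ as $\Sigma_f\circ X$ on $\cF^0$, and on $B_k^0$ as the solution of \eqref{L1} that is continuous at the left endpoint. Then \eqref{moments} holds. Comparison with \eqref{bubble} shows that $\tau$ is also continuous at the right endpoint, and that \eqref{stress} holds. Thus $\tau\in L^2(0,T;H^1(\Omega))$ satisfies \eqref{L1}. By \eqref{stress}, $J$ solves \eqref{L2} where $\theta_i=1$. Hence $J=J_i$ there, which gives \eqref{L3}.
\end{proof}

\subsection{Uniform estimates}

In this subsection, constants depend only on $\Lambda$, $T$, $\mu_i$, $\gamma_i$ and a bound for $\|u^0\|_{H^1}$. They do not depend on the cells.

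\begin{Prop}\label{prop_estimates}
If the cells cover $\Omega$ up to finitely many points, then \eqref{L} has a solution such that
\begin{equation}\label{bound}
\|v\|_{\cH}+\|\tau\|_{L^2(0,T;H^1(\Omega))}\le C.
\end{equation}
\end{Prop}

\begin{proof}
The range $W$ of $\Pi$ and the space $V=\{w\in H^1_0(\Omega):w'\in W\}$ have finite dimension. Write $\sigma=\Pi\tau$. Given \eqref{L2}, equation \eqref{L3} is equivalent to
\begin{equation}\label{AB}
v'=A\sigma+B,\qquad A=\sum_i\frac{\theta_iJ_i}{\mu_i},\qquad B=\sum_i\frac{\theta_iq_iJ_i^{1-\gamma_i}}{\mu_i},
\end{equation}
and \eqref{L1} implies
\begin{equation}\label{weak}
\int r\dot v\,w=-\int\sigma w'\qquad\text{for all }w\in V.
\end{equation}
With $\sigma$ defined by \eqref{AB}, equations \eqref{L2} and \eqref{weak} form a smooth ODE for $(v,J_f,J_g)$ in the open subset $\{J_f,J_g>0\}$ of $V\times W\times W$. Take its maximal solution and let $\tau_0=\int_{-1}^yr\dot v$. By \eqref{weak}, $\sigma-\Pi\tau_0$ is orthogonal to the elements of $W$ with zero mean, so it is a constant $\lambda(t)$. Then $\tau=\tau_0+\lambda$ satisfies \eqref{L1} and $\Pi\tau=\sigma$. We now bound $v$, $\tau$, $J_i$ and $1/J_i$ on the part of $[0,T]$ where this solution exists. These bounds also show that it exists on all of $[0,T]$.

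\emph{Step 1: energy.} Let $e_i(\xi)=\int_\xi^1z^{-\gamma_i}\dd z$. Taking $w=v$ in \eqref{weak} and using \eqref{L3} and \eqref{L2}, we obtain
\[
\ddt\int\Big(\frac{rv^2}2+\sum_i\theta_iq_ie_i(J_i)\Big)+\sum_i\int\theta_i\mu_i\frac{\dot J_i^2}{J_i}=0.
\]
Since $e_i(\xi)\ge1-\xi$, the internal energy is at least $-\Lambda\int J=-2\Lambda$. Hence
\begin{equation}\label{energy}
\|v(t)\|_2^2+\sum_i\int_0^t\!\!\int\theta_i\frac{\dot J_i^2}{J_i}\le C.
\end{equation}

\emph{Step 2: dilations.} Let $h(t)=S(t,-1)$. By \eqref{integrated} and \eqref{energy}, there is a constant $K$ such that $|S-h|\le K$, and so $|P-h|\le K$. If $h(t)>K$, then \eqref{formula} gives $J_i(t)>1$ everywhere for both $i$, contradicting $\int J=2$. Thus $h\le K$.

For the lower bound, let $L>0$ and suppose that $t$ is the first time at which $h(t)=-L(1+t)$. Then $P(t)\le K-L$, and $P(t)-P(s)\le2K-L(t-s)$ for $s\le t$. By \eqref{formula},
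\[
J_i(t)^{\gamma_i}\le e^{b_i(K-L)}+\Lambda e^{2b_iK}/L .
\]
If $L$ is large in terms of $K$, $\Lambda$ and $b_i$, the right-hand side is less than $1$ for both $i$. This again contradicts $\int J=2$. So $|S|\le C$, and $1/C\le J_i\le C$ by \eqref{formula}.

\emph{Step 3: acceleration.} Let $Y=1+\int A\sigma^2$. By Step 2, $Y$ is comparable to $1+\|\sigma\|_2^2$, and \eqref{AB} gives $Y(0)\le C$. By \eqref{L2},
\[
\sigma^2\le C\Big(1+\sum_i\theta_i\frac{\dot J_i^2}{J_i}\Big),\qquad |\dot A|+|\dot B|\le C(1+|\sigma|).
\]
The first inequality and \eqref{energy} give $\int_0^tY\dd s\le C$. Since $\tau$ has the same mean as $\sigma$, and $\tau'=r\dot v$, we also have
\begin{equation}\label{tau}
\|\sigma\|_\infty\le\|\tau\|_\infty\le C\|\tau\|_{H^1}\le C\big(Y^{1/2}+\|\dot v\|_2\big).
\end{equation}
Now take $w=\dot v$ in \eqref{weak} and differentiate \eqref{AB} in time:
\[
\frac12\dot Y+\int r\dot v^2=-\int\Big(\frac12\dot A\sigma^2+\dot B\sigma\Big)\le C(1+\|\sigma\|_\infty)Y\le\frac12\int r\dot v^2+CY^2.
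\]
As $\int_0^tY\dd s\le C$, Gr\"onwall's lemma bounds $Y(t)$ and then $\int_0^t\|\dot v\|_2^2\dd s$. With \eqref{AB} and \eqref{tau}, this proves \eqref{bound}.
\end{proof}

\subsection{Uniqueness and stability}

\begin{Lem}\label{lem_unique}
For any medium, \eqref{L} has at most one solution.
\end{Lem}

\begin{proof}
Let $\delta$ denote the difference between two solutions. Their dilations are bounded above and away from zero, and $P=\mu_i\ln J_i-\int_0^tq_iJ_i^{-\gamma_i}\dd s$ by \eqref{L2}. By Young's inequality, there are $c,C>0$ such that
\[
\delta P\,\delta J_i\ge c\,(\delta J_i)^2-C\int_0^t(\delta J_i)^2\dd s .
\]
Let $D(t)=\sum_i\int_0^t\!\int\theta_i(\delta J_i)^2$. By \eqref{integrated}, $r\,\delta\dot X=\delta S'$, and $\delta X'=\sum_i\theta_i\delta J_i$ is in the range of $\Pi$. Therefore
\[
\frac12\ddt\int r(\delta X)^2=-\int\delta S\,\delta X'=-\sum_i\int\theta_i\,\delta P\,\delta J_i\le-c\dot D+CD .
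\]
Gr\"onwall's lemma gives $\delta X=0$ and $D=0$. The first identity implies $\delta S'=0$ and the second implies $\delta P=0$. Hence $\delta S=0$.
\end{proof}

We say that media $\cM^n$ \emph{converge} to a medium $\cM$ if they all have a common constant $\Lambda$ and
\[
(r^n,\theta_i^n)\overset{*}{\rightharpoonup}(r,\theta_i)\ \text{ in }L^\infty(\Omega),\qquad
\|q_i^n-q_i\|_\infty\to0,\qquad
\|\Pi^n\varphi-\Pi\varphi\|_\infty\to0\ \text{ for all }\varphi\in C(\bar\Omega).
\]
The function $u^0$ is kept fixed.

\begin{Prop}\label{prop_stability}
Let $\cM^n$ converge to $\cM$, and suppose that each $\cM^n$ has a solution satisfying \eqref{bound}, with the same constant. Then $\cM$ has a solution satisfying \eqref{bound}, and $(v^n,X^n,J_f^n,J_g^n)$ converges uniformly to $(v,X,J_f,J_g)$.
\end{Prop}

\begin{proof}
Both $v^n$ and $S^n$ are bounded in $\cH$. Along a subsequence, they converge uniformly to some $v$ and $S$, and $\tau^n$ converges weakly to $\tau=\dot S$ in $L^2(0,T;H^1(\Omega))$. The limit satisfies \eqref{bound}. The $\Pi^n$ are contractions in $L^\infty(\Omega)$ and the set $\{S(t):0\le t\le T\}$ is compact in $C(\bar\Omega)$, so $\Pi^nS^n\to\Pi S$ uniformly. By \eqref{formula}, $J_i^n$ converges uniformly to $J_i=\Phi_i(\Pi S,q_i)$, which solves \eqref{L2}. By density, $\Pi^n\to\Pi$ strongly on $L^2(\Omega)$, so $v(0)=v^0$.

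In the identities
\[
(S^n)'=r^n\big(v^n-v^n(0)\big),\qquad (X^n)'=\theta_f^nJ_f^n+\theta_g^nJ_g^n,
\]
every product has one uniformly convergent factor. We pass to the limit in distributions and differentiate in time to get \eqref{L1} and \eqref{L3}. By Lemma~\ref{lem_unique}, the limit does not depend on the subsequence.
\end{proof}

\subsection{Proof of Theorem \ref{thm_existence}}

Let $\cM$ be any medium. Keep its cells, and cut the rest of $\Omega$ into finitely many new cells of length at most $1/n$. If $\Pi^n$ is the resulting projection, the media $(\Pi^n,r,\Pi^n\theta_i,\Pi^nq_i)$ converge to $\cM$ by uniform continuity. Proposition~\ref{prop_estimates}, Lemma~\ref{lem_unique} and Proposition~\ref{prop_stability} give the following.

\begin{Cor}\label{cor_all}
For every medium, \eqref{L} has a unique solution, and it satisfies \eqref{bound}.
\end{Cor}

We apply this to the microscopic medium, whose constant $\Lambda$ is controlled by $M$. Lemma~\ref{lem_equiv} gives existence and uniqueness in Theorem~\ref{thm_existence}. The stated bounds follow from \eqref{bound}, \eqref{formula} and \eqref{reg}, since $R_k/R_k^0$ and $|\cF_k|/|\cF_k^0|$ are averages of $J$. \qed

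\section{Construction of the macroscopic unknowns}\label{sec_unknowns}

\subsection{Initial data}

Fix macroscopic data as in \eqref{macrodata}. For each $N$, we take $\rho_f^0=\brho_f^0$, $u^0=\bu^0$, and $N$ bubbles with $\kappa_k$ given by \eqref{kappa}. We omit the superscript $(N)$ on quantities indexed by $k$. The bubbles are \emph{well prepared} if, as $N\to\infty$,
\begin{equation}\label{prepared}
\one_{\cF^{(N),0}}\overset{*}{\rightharpoonup}\balpha_f^0\ \text{ in }L^\infty(\Omega),\qquad
\max_k\Big(|\rho_k^0-\brho_g^0(c_k^0)|+|f_k^0-\bar f_g^0(c_k^0)|\Big)\to0 .
\end{equation}
The second condition implies that $\max_kR_k^0=O(1/N)$, and that Theorem~\ref{thm_existence} applies with $M$ independent of $N$.

\begin{Lem}\label{lem_data}
Well-prepared bubbles exist.
\end{Lem}

\begin{proof}
Cut $\Omega$ into $N$ intervals $I_k$ with $\int_{I_k}\balpha_g^0\bar f_g^0=1/N$. Their lengths are $O(1/N)$. At the center of $I_k$, place a bubble of length $\int_{I_k}\balpha_g^0<|I_k|$ and mass $\int_{I_k}\balpha_g^0\brho_g^0$. Then $\one_{\cF^{(N),0}}$ and $\balpha_f^0$ have the same integral over each $I_k$. Moreover, $\rho_k^0$ and $f_k^0$ are the averages of $\brho_g^0$ and $\bar f_g^0$ over $I_k$ with weight $\balpha_g^0$. Both conditions in \eqref{prepared} follow.
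\end{proof}

\subsection{Fluid, bubble and mixture unknowns}

The \emph{macroscopic medium} has no cells, and its coefficients are
\[
\theta_i=\balpha_i^0,\qquad r=\balpha_f^0\brho_f^0+\balpha_g^0\brho_g^0,\qquad q_f=\rp_f(\brho_f^0),\qquad q_g=\rp_g(\brho_g^0)+\bar\gamma_s\bar f_g^0 .
\]
Let $(v,\tau)$ be its solution, given by Corollary~\ref{cor_all}. We define the macroscopic unknowns by
\begin{equation}\label{unknowns}
\bu\circ X=v,\qquad\bSigma\circ X=\tau,\qquad
\balpha_i\circ X=\frac{\balpha_i^0J_i}{J},\qquad
\brho_i\circ X=\frac{\brho_i^0}{J_i},\qquad
\bar f_g\circ X=\frac{\bar f_g^0}{J_g}.
\end{equation}
Here $\Pi$ is the identity, so $J_i\in\cH$ by \eqref{reg}. Thus $\bu,\balpha_i,\brho_i,\bar f_g$ belong to $\cH$, and all of them except $\bu$ are positive on $\bar Q$.

\begin{Prop}\label{prop_convergence}
For well-prepared bubbles, the microscopic solutions satisfy, as $N\to\infty$:
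\begin{enumerate}
\item[(i)] $u^{(N)}\to\bu$ uniformly on $\bar Q$;
\item[(ii)] uniformly in $t\in[0,T]$,
\[
\sup_{\cF^{(N)}(t)}|\rho_f^{(N)}-\brho_f|+\max_k\sup_{B_k(t)}\big(|\rho_k-\brho_g|+|f_k-\bar f_g|\big)\to0;
\]
\item[(iii)] $\one_{\cF^{(N)}(t)}\overset{*}{\rightharpoonup}\balpha_f(t)$ in $L^\infty(\Omega)$ for every $t$, and hence also in $L^\infty(Q)$.
\end{enumerate}
\end{Prop}

\begin{proof}
In the microscopic medium \eqref{micromedium}, let $q_g$ equal its macroscopic value on $\cF^{(N),0}$. The cells shrink uniformly, so by \eqref{kappa} and \eqref{prepared} these media converge to the macroscopic one. By Corollary~\ref{cor_all} and Proposition~\ref{prop_stability}, $(v^{(N)},X^{(N)},J_i^{(N)})\to(v,X,J_i)$ uniformly.

At the point $x=X^{(N)}(t,y)$, we have $u^{(N)}=v^{(N)}$ and
\[
\rho_f^{(N)}=\brho_f^0/J_f^{(N)}\ \text{ if }y\in\cF^{(N),0},\qquad
(\rho_k,f_k)=(\rho_k^0,f_k^0)/J_g^{(N)}\ \text{ if }y\in B_k^0 .
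\]
Comparing with \eqref{unknowns}, we obtain (i) and (ii) from \eqref{prepared} and the uniform continuity of the macroscopic unknowns. Finally, for $\varphi\in C(\bar\Omega)$,
\[
\int_{\cF^{(N)}(t)}\varphi\dd x=\int\one_{\cF^{(N),0}}\,J_f^{(N)}\varphi(X^{(N)})\dd y\longrightarrow\int\balpha_f^0J_f\,\varphi(X)\dd y=\int\balpha_f\varphi\dd x ,
\]
which proves (iii).
\end{proof}

\section{Derivation of the macroscopic model}\label{sec_derivation}

\begin{Thm}\label{thm_main}
Let $T>0$, let the macroscopic data be as in \eqref{macrodata}, and let the bubbles be well prepared. Then the microscopic solutions exist on $[0,T]$ for every $N$. They converge, in the sense of Proposition~\ref{prop_convergence}, to functions $\balpha_f,\balpha_g,\brho_f,\brho_g,\bar f_g,\bu\in\cH$. These functions solve \eqref{macro}--\eqref{RT} almost everywhere in $Q$, with $\bSigma\in L^2(0,T;H^1(\Omega))$ and $\bu(t,\pm1)=0$, and they take the initial values $\balpha_f^0,\balpha_g^0,\brho_f^0,\brho_g^0,\bar f_g^0,\bu^0$.
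\end{Thm}

\begin{proof}
Existence and convergence are given by Theorem~\ref{thm_existence} and Proposition~\ref{prop_convergence}. The initial and boundary values, and the relation $\balpha_f+\balpha_g=1$, are read from \eqref{unknowns}. The same formulas give
\[
J\,(\balpha_g\bar f_g)\circ X=\balpha_g^0\bar f_g^0,\qquad
J\,(\balpha_i\brho_i)\circ X=\balpha_i^0\brho_i^0,\qquad
J\,(\brho\bu)\circ X=rv .
\]
By \eqref{chain} and \eqref{L1}, all the conservation laws in \eqref{macro} follow.

For the closure laws, define $d_i$ by $d_i\circ X=\dot J_i/J_i$. Since $\bar\pi_i\circ X=q_iJ_i^{-\gamma_i}$, equations \eqref{L2} and \eqref{L3} become
\begin{equation}\label{closure}
\mu_id_i=\bSigma+\bar\pi_i,\qquad \p_x\bu=\balpha_fd_f+\balpha_gd_g .
\end{equation}
Eliminating $d_f$ and $d_g$ gives \eqref{bSigma}. Differentiating $\balpha_f^0J_f/J$ in time gives
\[
\p_t\balpha_f+\bu\,\p_x\balpha_f=\balpha_f(d_f-\p_x\bu)=\balpha_f\balpha_g(d_f-d_g).
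\]
The right-hand side equals $\overline{RT}$ because, by \eqref{closure},
\[
(\balpha_f\mu_g+\balpha_g\mu_f)(d_f-d_g)=(\mu_g-\mu_f)\p_x\bu+\mu_fd_f-\mu_gd_g=(\mu_g-\mu_f)\p_x\bu+\bar\pi_f-\bar\pi_g .\qedhere
\]
\end{proof}

To see that this contains \cite[Theorem~20]{HMS2}, we check that the data and the limits considered there are covered.

The data in \cite{HMS2} are those described in its Proposition~12. The values $(\rho_k^0,f_k^0)$ have extensions $(\tilde\rho^{(N)},\tilde f^{(N)})$ bounded in $H^1(\Omega)$, and for every $\beta\in C^1$,
\[
\beta(\tilde\rho^{(N)},\tilde f^{(N)})\,(1-\one_{\cF^{(N),0}})\rightharpoonup\balpha_g^0\,\beta(\brho_g^0,\bar f_g^0).
\]
The choice $\beta=1$ gives the first condition in \eqref{prepared}. The extensions are precompact in $C(\bar\Omega)$, and taking for $\beta$ the two coordinates shows that $(\brho_g^0,\bar f_g^0)$ is their only limit point. This gives the second condition.

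The velocity and the volume fractions in \cite{HMS2} are the limits in (i) and (iii) of Proposition~\ref{prop_convergence}. The fluid density is defined there as the limit $\rho_*$, in $L^2(Q)$, of certain extensions of $\rho_f^{(N)}$. For any such extensions, (ii) and (iii) give $\balpha_f(\rho_*-\brho_f)=0$, so $\rho_*=\brho_f$. The same argument applies to $\brho_g$ and $\bar f_g$.

\section{A kinetic description of the bubbles}\label{sec_kinetic}

The Williams--Boltzmann equation of \cite[Section~5]{HMS2} also follows, with an explicit solution.

\begin{Cor}
Under the assumptions of Theorem~\ref{thm_main}, for every $t\in[0,T]$, the measures $\nu_t^{(N)}=\frac1N\sum_k\delta_{(c_k(t),NR_k(t))}$ converge weakly to the measure $\bar\nu_t(\mathrm dx,\mathrm d\ell)=\balpha_g\bar f_g\dd x\;\delta_{1/(2\bar f_g)}(\mathrm d\ell)$. In the sense of distributions,
\[
\p_t\bar\nu+\p_x(\bu\bar\nu)+\frac1{\mu_g}\p_\ell\Big(\big[\ell\big(\bSigma+\rp_g(\brho_g)\big)+\bar\gamma_s/2\big]\bar\nu\Big)=0.
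\]
\end{Cor}

\begin{proof}
For a continuous function $\beta$, we have $\langle\nu_t^{(N)},\beta\rangle=\sum_k\int_{B_k}f_k\,\beta\big(c_k,1/(2f_k)\big)\dd x$. By Proposition~\ref{prop_convergence}, this tends to
\[
\langle\bar\nu_t,\beta\rangle=\int\balpha_g^0\bar f_g^0\,\beta(X,\ell)\dd y,\qquad \ell=\frac{J_g}{2\bar f_g^0}.
\]
Take $\beta$ smooth and differentiate in time. The equation follows from $\dot X=\bu\circ X$ and from \eqref{L2}, which reads $\mu_g\dot\ell=\ell\,\big(\bSigma+\rp_g(\brho_g)\big)\circ X+\bar\gamma_s/2$.
\end{proof}

\end{document}
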